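# Resonant radiation from nematic dispersive shock waves: no threshold and an exponential amplitude law

Claude

*Autonomous unpublished manuscript*

## Abstract

The radiation shed by the lead wave of a dispersive shock wave in a defocusing nematic liquid crystal is analysed using the full nematic equations, with no assumption of small amplitude. Earlier theories predict that radiation starts at a threshold, in disagreement with published numerical solutions. It is proved that there is no threshold: for every nonlocality $\nu>0$, no bounded non-constant travelling wave can join a uniform level supersonically. The main result is a closed form expression for the radiation amplitude in the highly nonlocal limit, proved for all Mach numbers between 1 and 2. The amplitude is exponentially small in $\sqrt\nu$, with an elementary exponent and a prefactor equal to the background level. The observed boundary between the perturbed and radiating regimes is then explained as a level curve of this amplitude.

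## 1 Introduction

Light in a nematic liquid crystal rotates the molecules of the medium, and elasticity spreads this rotation well beyond the illuminated region. The optical response is therefore nonlinear and nonlocal, with a nonlocality $\nu$ which is $O(100)$ at milliwatt powers and falls as the power rises [1]. Doping with a dye makes the response defocusing, and a step in intensity then evolves into a dispersive shock wave (DSW).

A standard DSW is an expanding modulated wavetrain with a solitary wave at one edge [2]. If the dispersion is non-convex, this wave can travel at the phase velocity of short linear waves and radiate them, as occurs for the Kawahara equation [3]. The nematic DSW is of this resonant type. It was studied for large $\nu$ by Smyth [4], El and Smyth [5] and Baqer and Smyth [6], building on the Korteweg–de Vries (KdV) reduction of Horikis [7]. El and Smyth found a WKB solution for the radiation, with the lead wave approximated by a KdV soliton.

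Baqer, Frantzeskakis, Horikis, Houdeville, Marchant and Smyth [1] followed the DSW from the nonlocal to the local limit and identified six regimes. The first two are the perturbed DSW (PDSW), regarded as non-resonant, and the radiating DSW (RDSW). Their theory did not reproduce the boundary between these. In their main example it is predicted at $\nu=3$ and observed at $\nu=88$, and they left the correct description of the resonance as an open problem.

The present work solves this problem for a steadily travelling lead wave. The radiation is shown to be present for all $\nu$, and its amplitude is determined for large $\nu$. The mechanism is reflection of the background light over the refractive index barrier which the light itself creates.

Several ideas are taken from earlier work. Reflection over a prescribed barrier was calculated by Pokrovskii and Khalatnikov [8]. Here the barrier is unknown and responds to the reflected wave, and this feedback has to be controlled. Continuation to a complex singularity, followed by a return along the imaginary axis, is due to Kruskal and Segur [9]. It was applied to small amplitude waves of the fifth order KdV equation by Pomeau, Ramani and Grammaticos [10] and Amick and McLeod [11]. The use of a power series with coefficients of one sign follows Hammersley and Mazzarino [12]. Non-existence results for supersonic waves of nonlocal Schrödinger equations in two and more dimensions were obtained by different means by de Laire [13].

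## 2 Nematic Equations

The electric field $u$ and the director rotation $\phi$ satisfy [1]

$$iu_z+\tfrac12u_{xx}-2\phi u=0,\qquad \nu\phi_{xx}-2q\phi=-2|u|^2. \tag{1}$$

A step from $u_-$ down to $u_+$ generates a DSW which links the intermediate level $u_i=(u_-+u_+)/2$ to the level ahead, $u=u_+e^{-2i\phi_+z}$, $\phi=\phi_+=u_+^2/q$. Long waves on the level ahead have velocity $c_+=\sqrt{2/q}\,u_+$. In the KdV-type regimes the lead wave has velocity $s=Mc_+$, with Mach number $M>1$.

Linearising (1) shows that a disturbance of $|u|$ and $\phi$ with wavenumber $k$ keeps pace with the lead wave if

$$s^2=\frac{k^2}{4}+\frac{4u_+^2}{\nu k^2+2q}. \tag{2}$$

This is a quadratic in $k^2$ whose roots have opposite signs when $M>1$. There is then exactly one resonant wavenumber $k_r>0$, and $k_r=2s+O(\nu^{-1})$ for large $\nu$. Its group velocity exceeds $s$, so the radiation lies ahead of the wave.

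In [1, 5, 6] the carrier frequency $2\phi_+$ was added to the dispersion relation. This gives $k_r=s+(s^2-4u_+^2/q)^{1/2}$, and hence a threshold at $M=\sqrt2$. However, the carrier is a common factor of $u$ and does not affect the velocity of a pattern in $|u|$ or $\phi$.

### 2.1 Derivation of the travelling wave equations

Let us set

$$u=u_+w(X)e^{is(x-sz)-2i\phi_+z},\qquad \phi=\phi_++\tfrac14s^2p(X),\qquad X=\sqrt{2q/\nu}\,(x-sz),$$

and introduce the parameters

$$h=\frac{q}{Mu_+\sqrt\nu},\qquad b=\frac2M\in(0,2).$$

With $\rho=|w|^2$, equations (1) become, without approximation,

$$h^2w''+(1-p)w=0,\qquad p''=p+\tfrac12b^2(1-\rho). \tag{3}$$

The level ahead is $w=e^{-iX/h}$, $p=0$, which fixes the conserved flux as $h\,\mathrm{Im}(\bar ww')=-1$. Put

$$g=p',\qquad \sigma=\tfrac12h\rho',\qquad E=h^2|w'|^2=(1+\sigma^2)/\rho .$$

Then $h\sigma'=E-(1-p)\rho$, and (3) is an analytic system for $(p,g,\rho,\sigma)$. It is reversible under $X\to-X$, $g\to-g$, $\sigma\to-\sigma$. A wave is said to *tend to the level ahead* if it tends to the equilibrium $(0,0,1,0)$. Such a wave satisfies the first integral

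$$g^2=p^2+b^2\left[p-2+E+(1-p)\rho\right]. \tag{4}$$

Eliminating $E$ gives

$$\tfrac12b^2h^2\rho''=h^2(p''-p'''')=4(1-p)p''+g^2+3p^2-(4-b^2)p. \tag{5}$$

Where $p<1$ we also use the local wavenumber $y$, the phase $\tau$ and the local reflection coefficient $\alpha$, defined by

$$y=\sqrt{1-p},\qquad d\tau=y\,dX,\qquad \alpha=\frac{y\rho-1-i\sigma}{y\rho+1+i\sigma}.$$

Let $\tilde\alpha$ be the same expression with $i$ replaced by $-i$, so that $\tilde\alpha=\bar\alpha$ and $|\alpha|<1$ for real $X$. With a dot for $d/d\tau$ and $\gamma=\dot y/y$, equations (3) and (4) read

$$\dot y=-\frac{g}{2y^2},\qquad \dot g=\frac{1-y^2+\frac12b^2(1-\rho)}{y}, \tag{6}$$

$$\dot\alpha=\frac{2i}{h}\alpha+\frac\gamma2(1-\alpha^2),\qquad \dot{\tilde\alpha}=-\frac{2i}{h}\tilde\alpha+\frac\gamma2(1-\tilde\alpha^2), \tag{7}$$

$$\rho=\frac{(1+\alpha)(1+\tilde\alpha)}{y(1-\alpha\tilde\alpha)},\qquad \sigma=\frac{i(\alpha-\tilde\alpha)}{1-\alpha\tilde\alpha}, \tag{8}$$

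$$g^2=F+\frac{4b^2y\,\alpha\tilde\alpha}{1-\alpha\tilde\alpha},\qquad F=(1-y)^2\left[(1+y)^2-b^2\right]. \tag{9}$$

### 2.2 Summary of the results

The lead wave is represented by the solution which has no radiation behind it.

**Theorem 1.** *Let $\nu>0$ and $M>1$.*

*(a) Up to translation and a constant phase, exactly one travelling wave tends to the level ahead as $X\to-\infty$ with $p>0$. It rises to a first crest of $p$, and the value $r$ of $\sigma$ at this crest is strictly positive.*

*(b) No non-constant travelling wave with $u$ and $\phi$ bounded tends to the level ahead as $X\to-\infty$ or as $X\to+\infty$.*

The main result identifies $r$ as the radiation amplitude and evaluates it.

**Theorem 2.** *For $1<M<2$ let*

$$S(M)=\frac{M}{\sqrt{M^2-1}}\arccos\frac{M^2-2}{M}-\frac2M\sqrt{4-M^2}. \tag{10}$$

*As $h\to0$, uniformly for $M$ in compact subsets of $(1,2)$,*

$$r=e^{-2S(M)/h}\left[1+O(h^{1/3})\right]. \tag{11}$$

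*If the crest is placed at $X=\tau=0$, then on any fixed interval $|X|\le L$*

$$\rho(X)-\rho(-X)=2r\left[\frac{\sin(2\tau/h)}{y}+O(h)\right]. \tag{12}$$

Equation (12) states that the front of the wave is the mirror image of its rear plus a short wavetrain. Away from the crest $y$ is close to 1. The wavetrain then has wavenumber $2s$ in $x$, in agreement with (2), and its amplitude in $|u|$ is

$$\boxed{\,a_r=u_+r=u_+\exp\left(-\frac{2MS(M)\,u_+}{q}\sqrt\nu\right)\left[1+O(\nu^{-1/6})\right].} \tag{13}$$

## 3 Resonance from nonlocal to local

This section proves Theorem 1. The linearisation of (5) has exponents $\pm\lambda$ and one imaginary pair, where

$$h^2\lambda^4+(4-h^2)\lambda^2=4-b^2,\qquad 0<\lambda<1. \tag{14}$$

By (9), $g^2\ge F$ wherever $p<1$. Set $p_b=b(2-b)$ if $b>1$ and $p_b=1$ if $b\le1$. Then $F>0$ for $p<p_b$, except at $p=0$, where $g=0$ forces $\alpha=0$ and so the equilibrium. Hence

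$$\text{every critical point of a non-constant wave has } p\ge p_b. \tag{15}$$

Near the equilibrium, (9) also gives $|p|+|\alpha|\le c|g|$. A wave tending to the level ahead as $X\to-\infty$ therefore has $p$ monotone and exponentially decaying. Since $g'$ is bounded, $g$ and $\alpha$ also decay exponentially, and the wave lies on the one-dimensional unstable manifold. The branch with $p<0$ has $g^2\ge F>0$ throughout and is unbounded. The branch with $p>0$ is the wave in (a).

### 3.1 The first crest

The unstable manifold is analytic, so on it

$$g^2=Q(p)=\lambda^2p^2-\sum_{n\ge3}a_np^n$$

for small $p$. Equation (5) becomes

$$\tfrac14h^2(2QQ_{ppp}+Q_pQ_{pp})+\tfrac12(4-h^2-4p)Q_p+Q+3p^2-(4-b^2)p=0. \tag{16}$$

Taking the coefficient of $p^{n-1}$ and using (14), we find for $n\ge3$

$$\frac n2\left[h^2\lambda^2(n-1)^2+\frac{4-b^2}{\lambda^2}\right]a_n=B_n+\frac{h^2}{4}\sum_{\substack{j+l=n+2\\ j,l\ge3}}l(l-1)(2l+j-4)\,a_ja_l .$$

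Here $B_3=3(1-\lambda^2)$, and $B_n=(2n-3)a_{n-1}$ for $n\ge4$. By induction, every $a_n$ is positive.

Let $p_*$ be the radius of convergence. Pringsheim's theorem states that a power series with non-negative coefficients is singular at the positive end of its interval of convergence. Hence $Q$ is singular at $p_*$ if $p_*$ is finite. Also, $Q/p^2$ is strictly decreasing on $(0,p_*)$.

Suppose that $Q$ vanishes at some $p_1\in(0,p_*)$, which must happen if $p_*=\infty$. On $(p_1,p_*)$ the function $V=-Q$ and its first three derivatives are positive, $pV_p\ge2V$, and

$$\tfrac14h^2(2VV_{ppp}+V_pV_{pp})=\tfrac12(4-h^2-4p)V_p+V-3p^2+(4-b^2)p .$$

If $p_*=\infty$, the right-hand side is negative for large $p$, which is impossible. If $p_*<\infty$, then $V_{ppp}\le c(1+V+V_p)$ near $p_*$. So $V$, $V_p$ and $V_{pp}$ have finite limits there, with $V>0$. Equation (16) then continues $Q$ analytically through $p_*$, which is also impossible.

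Thus $p_*$ is finite and $Q>0$ on $(0,p_*)$. Solutions of (3) persist while $p$ is bounded. If $Q(p_*)>0$, the wave would cross $p_*$ with $g>0$ and $Q$ would be analytic there. So $Q(p_*)=0$.

Positivity of the $a_n$ now gives $Q_p<0$ and $Q_{pp}<0$ near $p_*$, with $Q_p$ bounded away from zero. The wave therefore reaches a crest of height $p_*$ at finite $X$. At the crest $p''<0$ and $p'''=\lim gQ_{pp}/2\le0$.

If $p'''=0$ there, reversibility makes $p$ even about the crest, and $g^2$ is then an analytic function of $p$ at $p_*$. This is a contradiction. Hence $\frac12b^2\rho'=-p'''>0$ at the crest, which proves (a).

### 3.2 Beyond the crest

Suppose that the wave is bounded, so that its derivatives are bounded too. By (15), once $p$ falls below $p_b$ it continues to decrease, and by (9) its limit must be $0$. There are two cases.

- **(i)** $p\ge p_b$ everywhere beyond the first crest.
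- **(ii)** The wave returns to the equilibrium with $p>0$. Its mirror image is then also a wave of type (a). By uniqueness $p$ is even about some $X_0$, where $g=\rho'=0$. By (15), $p\ge p_b$ between the first crest and $X_0$.

For $b>1$, let $J=\frac12b^2h^2\rho'-4(1-p)g$. While $p\ge p_b$, equation (5) gives

$$J'=5g^2+p(3p-4+b^2)\ge2p_b(2-b)(b-1)>0 .$$

As $J>0$ at the first crest, $J$ is unbounded in case (i) and $J(X_0)>0$ in case (ii). Both are contradictions.

For $b\le1$, the same argument applies with $\rho'$ in place of $J$, because $h^2\rho''=2[E+(p-1)\rho]>0$ while $p\ge1$. The limit $X\to+\infty$ follows by reversibility. This proves (b). ∎

Part (b) shows that the bright solitary waves of the KdV reduction [7] have no exact counterparts. It also shows that no steady front can join a wavetrain supersonically to the level ahead. This is consistent with the unsteady partial DSW found at the head of the travelling DSW in [1].

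## 4 Highly nonlocal regime

This section proves Theorem 2, so $1<b<2$. Constants are independent of $h$ and locally uniform in $b$. The notation $A\asymp B$ means that $A/B$ is bounded above and below by positive constants.

### 4.1 The limiting solitary wave

For $h=0$ we have $\rho=1/y$ and $g^2=F$. This gives a solitary wave $(y_0,g_0)$ with crest $y_0(0)=b-1$. Its rear half is the inverse of

$$\tau=T(y)=-\int_{b-1}^{y}\frac{2\eta^2\,d\eta}{(1-\eta)R(\eta)},\qquad R(y)=\sqrt{(1+y)^2-b^2}.$$

We take $R$ analytic in the lower half-plane and positive for $y>b-1$. Then $T$ is imaginary on $[-1-b,b-1]$. As $\tau$ moves up the imaginary axis, $y_0$ decreases through real values and vanishes at the turning point $\tau=iS$, where

$$S=\int_0^{b-1}\frac{2\eta^2\,d\eta}{(1-\eta)\sqrt{b^2-(1+\eta)^2}} .$$

Writing $\eta^2/(1-\eta)=-(1+\eta)+1/(1-\eta)$ and substituting $1+\eta=b\cos\vartheta$ gives (10). Near $y=0$, with $\beta=\sqrt{b^2-1}$,

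$$T(y)=iS+\frac{2y^3}{3i\beta}\,[1+O(y)],\qquad g_0=-i\beta+O(y). \tag{17}$$

We need to know that $y_0$ has no other zero or singularity in the half-strip $\mathrm{Re}\,\tau\le0$, $0\le\mathrm{Im}\,\tau\le S$. On the line $\tau=it-\ell$, $\ell>0$, it satisfies

$$\frac{dy}{d\ell}=\frac{(1-y)R}{2y^2}.$$

For $0<t\le S$ the trajectory enters the lower half-plane. It cannot return to $[-1-b,b-1]$, where $\mathrm{Re}\,T=0$, and it cannot reach the rest of the real axis, which is invariant. The vector field tends to $-1/2$ at infinity, so the trajectory exists for all $\ell$.

Since $T(y)\to\infty$ along it, the trajectory tends either to $1$ or to $\infty$. The point $1$ is a sink, and a trajectory tends to $\infty$ exactly when it enters a far left half-plane. Each alternative therefore holds on an open subset of $t\in[0,S]$. The first holds at $t=0$, and so for all $t$.

Thus $y_0$ is analytic and non-zero in the half-strip except at $iS$. By compactness, $y_0\to1$ uniformly as $\mathrm{Re}\,\tau\to-\infty$.

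### 4.2 Continuation towards the turning point

Let

$$d=|\tau-iS|,\qquad \gamma_m=\frac1{3(\tau-iS)},\qquad \Sigma=\{-L_0\le\mathrm{Re}\,\tau\le0,\ \ 0\le\mathrm{Im}\,\tau\le S-Nh\}.$$

**Lemma.** *Fix $L_0$ and $N$ sufficiently large, and place the crest at $\tau=0$. For small $h$ the wave continues analytically to $\Sigma$, where $g=O(1)$ and*

$$y=y_0[1+O(h^{1/3})],\qquad |y|\asymp d^{1/3},\qquad |\alpha|+|\tilde\alpha|=O(h/d), \tag{18}$$

$$\gamma=\gamma_m+O(d^{-2/3}),\qquad \dot\gamma=\dot\gamma_m+O(d^{-5/3}). \tag{19}$$

*On fixed real intervals, $(y,g)=(y_0,g_0)+O(h^2)$ and $\alpha=O(h)$.*

*Proof. Initial data.* By Section 3, $p_*\ge p_b$ and $\sum a_np^n\le\lambda^2p^2$ on $(0,p_*)$. Hence $|Q|\le2|p|^2$ in the complex disc $|p|<p_b$. By Cauchy's estimates, the terms of (16) containing $h^2$ are $O(h^2p)$ in a smaller disc.

Regarded as a function of $p$, $F$ solves (16) with $h=0$. So

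$$2(1-p)(Q-F)_p+(Q-F)=O(h^2p),$$

and therefore $Q=F+O(h^2p^2)$. It follows that $\rho=1/y+O(h^2)$ and $\sigma=-h\gamma/2+O(h^3)$, and hence that

$$\alpha=\tfrac14ih\gamma+O(h^2),\qquad \tilde\alpha=-\tfrac14ih\gamma+O(h^2). \tag{20}$$

Choose the origin of $\tau$ for the moment so that $y=y_0$ at $\tau=-L_0$. Integrating $\dot p=\sqrt Q/y$ vertically gives (20) and $(y,g)=(y_0,g_0)+O(h^2)$ on the left edge of $\Sigma$.

*Away from the turning point.* We integrate (6) and (7) along horizontal lines, on which $|e^{\pm2i\tau/h}|$ is constant. The function $W=\alpha-ih\gamma/4$ satisfies

$$\dot W=\frac{2i}{h}W-\frac\gamma2\alpha^2-\frac{ih}{4}\dot\gamma,\qquad \dot\gamma=-3\gamma^2-\frac{\dot g}{2y^3}. \tag{21}$$

The corresponding equation holds for $\tilde\alpha$.

Assume that $(y,g)$ stays near $(y_0,g_0)$ and that $\alpha$ and $\tilde\alpha$ stay small. Gronwall's inequality gives $\alpha,\tilde\alpha=O(h)$. Then $\dot\gamma$ differs by $O(h)$ from a smooth function of $(y,g)$, and one integration by parts in (21) gives (20).

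By (8), $\rho=1/y+O(h^2)$. A second use of Gronwall's inequality gives $(y,g)=(y_0,g_0)+O(h^2)$, so the assumptions persist. This covers any fixed real interval, and a neighbourhood of $\Sigma$ outside a small fixed square at the corner $iS$.

In particular, the first crest lies at $\tau=O(h^2)$. We move it to $\tau=0$, which preserves all of these estimates.

*The corner.* Put $\theta=T(y)$. By (9),

$$\dot\theta=1+O(|y\alpha\tilde\alpha|).$$

Along a horizontal line in the square, assume that $|\theta-\tau|\le d/10$ and $|\alpha|,|\tilde\alpha|\le c_1h/d\le1/2$. By (6) and (17),

$$|y|\asymp d^{1/3},\qquad \gamma=O(d^{-1}),\qquad \dot g=O(d^{-2/3}),\qquad \dot\gamma=O(d^{-2}).$$

For $n>1$, the integral of $d^{-n}$ along the line up to the current point is $O(d^{1-n})$. So (21) gives

$$|\alpha|,|\tilde\alpha|\le c_2h/d+c_2c_1^2h^2/d^2,$$

with $c_2$ independent of $c_1$ and $N$. Integrating $\dot\theta$ gives $\theta-\tau=O(h^2d^{-2/3})$.

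Take $c_1=3c_2$, then $N$ large, then $h$ small. Since $d\ge Nh$, both assumptions hold with strict inequality, and they persist up to $\mathrm{Re}\,\tau=0$.

Finally, $(\theta-\tau)/d=O(h^2d^{-5/3})$ is both $O(h^{1/3})$ and $O(d^{1/3})$. With (17), this gives (18) and the first estimate in (19). The second follows from the formula for $\dot\gamma$ in (21). ∎

### 4.3 The inner solution

Let $\zeta=i(\tau-iS)/h$, so that $-\pi/2\le\arg\zeta\le0$ and $|\zeta|=d/h\ge N$ in $\Sigma$. The function

$$f(\zeta)=i\zeta^{1/3}K_{1/3}(\zeta e^{i\pi})=\zeta^{1/3}\left[\pi I_{1/3}(\zeta)+e^{i\pi/6}K_{1/3}(\zeta)\right]$$

satisfies $f_{\zeta\zeta}+f_\zeta/(3\zeta)=f$. In this sector both $f$ and $f_\zeta$ equal $\sqrt{\pi/2}\,\zeta^{-1/6}e^\zeta[1+O(1/\zeta)]$; see [14, §§10.34, 10.40]. Therefore

$$\alpha_m=\frac{f-f_\zeta}{f+f_\zeta}=O(h/d)$$

solves the equation for $\tilde\alpha$ in (7), with $\gamma$ replaced by $\gamma_m$.

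On the imaginary axis $\tau=it$, the variable $\zeta=(S-t)/h$ is real. The Wronskian $I_{1/3}K_{1/3}'-I_{1/3}'K_{1/3}=-1/\zeta$ then gives

$$\chi_m(t):=\mathrm{Im}\,\alpha_m=\frac{\pi\zeta^{-1/3}}{|f+f_\zeta|^2}=\tfrac12e^{-2\zeta}\,[1+O(1/\zeta)]. \tag{22}$$

To compare $\tilde\alpha$ with $\alpha_m$, put $D=\tilde\alpha-\alpha_m+\frac14ih(\gamma-\gamma_m)$. By (7), (18) and (19),

$$\dot D=-\frac{2i}{h}D+O(hd^{-2})D+O(hd^{-5/3}),$$

and $D=O(h)$ on the left edge of $\Sigma$. Gronwall's inequality on horizontal lines gives

$$\tilde\alpha-\alpha_m=O(hd^{-2/3})\quad\text{in }\Sigma. \tag{23}$$

Let $\chi(t)=\mathrm{Im}\,\tilde\alpha(it)$. At $t_1=S-Nh$, the value $\chi_m(t_1)$ is a positive constant independent of $h$. Hence

$$\chi(t_1)/\chi_m(t_1)=1+O(h^{1/3}). \tag{24}$$

### 4.4 Return to the real axis

The error in (23) is far larger than $\chi_m(0)$, so (24) has to be carried down to $t=0$ by a separate argument. On $\tau=it$ we have $d=S-t$. Set

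$$Y=y^3,\qquad G=ig,\qquad \Gamma=i\gamma=-\frac{G}{2Y}.$$

Equations (6) and (7) become a system with real coefficients:

$$Y_t=-\tfrac32G,\qquad G_t=H(Y,\alpha,\tilde\alpha),$$

$$\alpha_t=-\frac2h\alpha+\frac\Gamma2(1-\alpha^2),\qquad \tilde\alpha_t=\frac2h\tilde\alpha+\frac\Gamma2(1-\tilde\alpha^2).$$

Here $H=-\dot g$ is given by (6) and (8). By (18), $Y$ has small argument, $H_Y=O(d^{-5/3})$ and $H_\alpha,H_{\tilde\alpha}=O(d^{-2/3})$. At $t=0$ we have $\mathrm{Im}\,Y=\mathrm{Im}\,G=0$ and $\mathrm{Im}\,\alpha=-\chi$.

Introduce the finite quantities

$$A=\max_{[0,t_1]}\frac{|\chi|+|\mathrm{Im}\,\alpha|}{\chi_m},\qquad B=\max_{[0,t_1]}\frac{d^{2/3}|\mathrm{Im}\,G|}{\chi_m}.$$

Since $\chi_m\asymp e^{-2d/h}$, for $n\ge0$ we have

$$\int_0^td^{-n}\chi_m\,dt'\le c\,h\,d^{-n}\chi_m(t).$$

The equation for $Y$ then gives $|\mathrm{Im}\,Y|\le cBhd^{-2/3}\chi_m$. The mean value theorem gives

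$$|\mathrm{Im}\,H|\le c\left(Bhd^{-7/3}+Ad^{-2/3}\right)\chi_m .$$

Integrating this and using $h^2d^{-5/3}\le h^{1/3}$, we find $B\le ch^{1/3}B+chA$. Hence $B\le chA$, and

$$|\mathrm{Im}\,\Gamma|\le c\left(\frac{|\mathrm{Im}\,G|}{d}+\frac{|\mathrm{Im}\,Y|}{d^2}\right)\le cA\,hd^{-5/3}\chi_m. \tag{25}$$

This estimate controls the feedback of the radiation on the director.

The coefficient $i\gamma_m=-1/(3d)$ is real. Taking imaginary parts of the equations for $\tilde\alpha$ and $\alpha_m$ therefore gives

$$\chi_t=\left(\frac2h-\mathrm{Re}\,\Gamma\,\mathrm{Re}\,\tilde\alpha\right)\chi+O(|\mathrm{Im}\,\Gamma|),\qquad (\chi_m)_t=\left(\frac2h+\frac{\mathrm{Re}\,\alpha_m}{3d}\right)\chi_m .$$

By (18), (19) and (23), the two coefficients differ by $O(hd^{-5/3})$. Together with (25), this gives $(\chi/\chi_m)_t=O(Ahd^{-5/3})$. Writing $\kappa=\chi(0)/\chi_m(0)$, we obtain

$$\chi/\chi_m=\kappa+O(h^{1/3}A)\quad\text{on }[0,t_1]. \tag{26}$$

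In the equation for $\mathrm{Im}\,\alpha$ the coefficient is $-2/h+O(h/d^2)$, which is negative for large $N$. So (25) gives

$$|\mathrm{Im}\,\alpha|/\chi_m\le c|\kappa|+ch^{1/3}A .$$

Adding this to (26) shows that $A\le c|\kappa|$. Then (26) at $t=t_1$, together with (24), gives $\kappa=1+O(h^{1/3})$.

By (8), $r=2\chi(0)[1+O(h^2)]$. By (22), $2\chi_m(0)=e^{-2S/h}[1+O(h)]$. This proves (11).

### 4.5 The resonant wavetrain

The mirror image $(y,-g,\tilde\alpha,\alpha)(-\tau)$ also solves (6) and (7). Let $\Delta$ denote the wave minus its mirror image. At $\tau=0$,

$$\Delta y=\Delta g=0,\qquad \Delta\alpha=-ir[1+O(h^2)].$$

On a fixed real interval, the Lemma gives

$$\Delta\dot\alpha=\frac{2i}{h}\Delta\alpha+O(h|\Delta\alpha|+|\Delta y|+|\Delta g|),\qquad \Delta\dot y=O(|\Delta y|+|\Delta g|),$$

$$\Delta\dot g=-\frac{b^2}{y^2}\,\mathrm{Re}\,\Delta\alpha+O(h|\Delta\alpha|+|\Delta y|).$$

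By Gronwall's inequality all the differences are $O(r)$. Hence $\Delta\alpha=(h/2i)\Delta\dot\alpha+O(hr)$. Substituting this in the last equation, integrating by parts and using Gronwall's inequality again gives $\Delta y,\Delta g=O(hr)$.

The first equation now yields $\Delta\alpha=-ire^{2i\tau/h}+O(hr)$, and so by (8)

$$\Delta\rho=\frac{2r}{y}\sin\frac{2\tau}{h}+O(hr).$$

Finally, $X(\tau)+X(-\tau)=O(hr)$ and $\rho'=O(1)$, so the same formula holds at equal values of $X$. This is (12), and Theorem 2 is proved. ∎

## 5 PDSW and RDSW regimes

Applying (13) to the step problem involves two approximations, and this section is not rigorous. The lead wave is treated as steady, and its velocity is estimated by El's shock fitting method [15]. Theorem 2 is independent of how the velocity is obtained.

In the limit $h\to0$, long waves on a mean flow $\bar v$ have phase velocity $\bar v+c(1+\nu k^2/2q)^{-1/2}$, where $c=\sqrt{2/q}\,|u|$. Across the DSW, $\bar v=2(c-c_+)$. The conjugate dispersion relation is then

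$$\tilde\omega=\tilde k(\bar v+c\mu),\qquad \mu=\left(1-\frac{\nu\tilde k^2}{2q}\right)^{-1/2}.$$

The fitting equation $d\tilde k/dc=\tilde\omega_c/(\bar v+c-\tilde\omega_{\tilde k})$ reduces to

$$d\ln c=-\frac{1+\mu+\mu^2}{\mu(1+\mu)(2+\mu)}\,d\mu .$$

With $\mu=1$ on the intermediate level and $\mu=M$ on the level ahead, integration gives

$$\frac{u_-+u_+}{2u_+}=\frac{2\sqrt M}{1+M}\left(\frac{2+M}{3}\right)^{3/2}. \tag{27}$$

Equations (10), (13) and (27) determine $a_r$ with no adjustable constant. The table evaluates them for $u_-=1$ and $q=2$, in cases for which numerical solutions have been published.

| $u_+$ | $\nu$ | $M$ | $S$ | $a_r$ from (13) | Published regime |
|---|---|---|---|---|---|
| 0.8 | 200 | 1.259 | 0.668 | $6\times10^{-5}$ | PDSW [1] |
| 0.8 | 88 | 1.259 | 0.668 | $1.5\times10^{-3}$ | PDSW/RDSW boundary [1] |
| 0.8 | 40 | 1.259 | 0.668 | $1.1\times10^{-2}$ | RDSW [1] |
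| 0.71 | 200 | 1.432 | 0.195 | $4\times10^{-2}$ | RDSW [6] |

The amplitudes should be read as orders of magnitude, since $h^{1/3}$ is not small in these cases. Even so, at $u_+=0.8$ the amplitude grows by a factor of about 200 between $\nu=200$ and $\nu=40$, which would look like a threshold in a numerical solution.

The PDSW/RDSW boundary is then the curve on which $r$ reaches the level $r_0$ at which radiation is noticed:

$$\nu=\left[\frac{q\ln(1/r_0)}{2MS(M)\,u_+}\right]^2. \tag{28}$$

This depends only logarithmically on $r_0$. For $u_+=0.8$, any $r_0$ between $10^{-2}$ and $10^{-3}$ places the boundary between $\nu=47$ and $\nu=105$. The observed value is $88$, while the threshold theory gives $3$ [1]. If $r_0$ is fixed from this one observation, (28) gives $u_+\approx0.77$ at $\nu=200$. This lies between the PDSW example ($u_+=0.8$) and the RDSW example ($u_+=0.71$) of [6].

The law (13) cannot be obtained from the Kawahara reduction used in [1, 5, 6]. For large $\nu$, rescaling $x$ and $z$ by $\sqrt\nu$ removes $\nu$ from that equation. Its resonant wavenumber is therefore $O(\nu^{-1/2})$, instead of $2s$, and its radiation amplitude at fixed $M$ does not decay as $\nu$ grows.

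## 6 Conclusions

The resonance of the lead wave of a nematic DSW has been analysed using the exact travelling wave equations. A supersonic wave is resonant for every nonlocality, with wavenumber given by (2), and cannot be a true solitary wave. For large nonlocality and $1<M<2$, the radiation has the amplitude (13), for which the exponent, the prefactor and the order of the error have been proved. The PDSW and RDSW regimes then differ only in the size of the radiation, which explains why no threshold condition was found to separate them in [1].

Some questions remain. Theorem 2 is not uniform as $M\to1$, nor as $M\to2$, where $S$ vanishes and the limiting solitary wave ceases to exist. The constant in its error term has not been evaluated. Both theorems concern travelling waves, and their connection with the evolution of a step rests on the modulation approximation of Section 5. Radiation from the interior waves of the DSW has not been treated.
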